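\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\P}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Rounding Cycle Cut Solutions for the TSP without Half-Integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to the four-thirds conjecture, every solution of the Subtour LP for the metric TSP can be rounded to a tour while losing a factor of at most $\frac43$. Jin, Klein, and Williamson proved this for half-integral cycle cut solutions, showed that the max entropy algorithm fails to attain $\frac43$ on them, and asked whether half-integrality is needed. In this paper, we round every cycle cut solution, with no restriction on its values, within a factor of $\frac{10}{7}$. Our algorithm keeps the tree-plus-matching form of the max entropy algorithm and changes only the distribution of the tree. We also prove the tight bound of $\frac43$ for a subclass that contains all half-integral cycle cut solutions and allows arbitrarily small values. Whether $\frac43$ holds for all cycle cut solutions remains open.
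\end{abstract}

\section{Introduction}

An instance of the metric traveling salesman problem (TSP) is a complete graph $G=(V,E)$ on $n\ge3$ vertices with nonnegative edge costs $c$ that satisfy the triangle inequality. We seek a cheapest Hamiltonian cycle. Any connected spanning multigraph with even degrees can be shortcut to such a cycle at no extra cost, so we call these multigraphs \emph{tours}.

Christofides \cite{Chr76} and Serdyukov \cite{Ser78} obtained a $\frac32$-approximation by adding to a minimum spanning tree a cheapest perfect matching on its odd-degree vertices. Wolsey \cite{Wol80} showed that the same guarantee holds against the \emph{Subtour LP} \cite{DFJ54}:
\begin{equation}\label{LP}
\begin{aligned}
\min\quad & c(x)=\sum_{e\in E}c_ex_e\\
\text{s.t.}\quad & x(\delta(v))=2 && \forall\, v\in V,\\
& x(\delta(S))\ge 2 && \forall\, \emptyset\ne S\subsetneq V,\\
& x_e\ge0 && \forall\, e\in E.
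\end{aligned}
\end{equation}
Here $\delta(S)$ denotes the edges leaving $S$, and $x(F)=\sum_{e\in F}x_e$. The integrality gap of this LP is at least $\frac43$, and the four-thirds conjecture says that this is its true value (see \cite{Goe95}).

The \emph{max entropy algorithm} \cite{OSS11,KKO21} replaces the minimum spanning tree by a random \emph{1-tree}, that is, a spanning tree plus an edge. The 1-tree is drawn from the distribution of largest entropy with marginals $x$. Karlin, Klein, and Oveis Gharan \cite{KKO21,KKO22} used this algorithm to break the $\frac32$ barrier, and Gurvits, Klein, and Leake \cite{GKL24} sharpened their bound to $\frac32-10^{-34}$. These analyses work with a hierarchy of cuts of two kinds, cycle cuts and degree cuts.

Much stronger results are known when only cycle cuts occur and, in addition, $x$ is \emph{half-integral}, meaning that $x_e\in\{0,\frac12,1\}$ for all $e$. Jin, Klein, and Williamson \cite{JKW25} gave a $\frac43$-approximation in this case. This is tight, because the standard examples with gap tending to $\frac43$, including the $k$-donuts of Boyd and Seb\H{o} \cite{BS21}, are of this kind. The same authors showed that the ratio of the max entropy algorithm on this class is at least $\frac{11}{8}$ \cite{JKW23} and at most $\frac{10}{7}$ \cite{JKW26}.

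Both upper bounds track the parities of the four half-edges in a tight cut. A general solution can have any number of edges in such a cut, and the extension to that setting is posed as an open question in \cite{JKW25}. To our knowledge, the only published bounds that cover all cycle cut solutions are those for general metric TSP.

In this paper, we remove the assumption of half-integrality. Cycle cut solutions are defined formally in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $x$ be any cycle cut solution of \eqref{LP}. In expected polynomial time, one can sample a 1-tree $T$ and a multiset of edges $J$ such that $T\uplus J$ is a tour and, for every edge $e$,
\[
\P{e\in T}=x_e\qquad\text{and}\qquad \E{\text{number of copies of $e$ in $J$}}=\tfrac37x_e .
\]
In particular, if $M$ is a cheapest perfect matching on the odd-degree vertices of $T$, then $\E{c(T)+c(M)}\le\frac{10}{7}c(x)$.
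\end{theorem}

Thus the integrality gap is at most $\frac{10}{7}$ on every instance that has an optimal cycle cut solution. Our second result reaches the conjectured value under a local condition on the hierarchy, which we call being \emph{uncoupled} (Definition~\ref{def:uncoupled}).

\begin{theorem}\label{thm:fourthirds}
Let $x$ be a cycle cut solution with an uncoupled hierarchy. Then there is a distribution over tours in which every edge $e$ is used $\frac43x_e$ times in expectation.
\end{theorem}

Every hierarchy of a half-integral solution is uncoupled. So Theorem~\ref{thm:fourthirds} is tight, and it gives a short proof of the integrality gap bound of \cite{JKW25}. It also covers, with no restriction on the values of $x$, every hierarchy in which each split removes a single vertex.

The proof of Theorem~\ref{thm:main} has three steps. We first sample a sparse multigraph, with two edges for each split of the hierarchy, in which no set is cut off by its sibling. We next label these edges with a flow over $\F_2$, choosing the labels near each cut from a space of small dimension. A random linear functional turns the labels into an even subgraph, and this already gives the factor $\frac32$. Because the dimension is small, the even subgraph misses the neighborhood of any given cut entirely with probability at least $\frac18$. In the last step we discard a $\frac18$ share of such outcomes at every cut simultaneously, which brings $\frac32$ down to $\frac{10}{7}$.

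Several ingredients have a history. Building a tour from the top of the hierarchy downward is the approach of \cite{JKW25}, and gluing convex combinations of tours along cuts is used by Haddadan and Newman \cite{HN19}. Obtaining even subgraphs from flows over $\F_2^k$ goes back to Jaeger \cite{Jae79}. The fraction $\frac47$ that appears below is the one in the cycle covers of Bermond, Jackson, and Jaeger \cite{BJJ83}. The two edges we choose at a split resemble the removable pairs of M\"omke and Svensson \cite{MS16}. Finally, the constant in Theorem~\ref{thm:main} equals that of \cite{JKW26}, but our tree distribution is different: max entropy makes independent choices at different levels of the hierarchy, while ours are correlated.

\section{Cycle Cut Solutions}\label{sec:prelim}

Fix a feasible solution $x$ of \eqref{LP}. A set $S$ is \emph{tight} if $x(\delta(S))=2$.

\begin{defn}[Cycle Cut Solution]
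A \emph{hierarchy} for $x$ consists of a root vertex $r$ and a binary tree of tight sets. Its top set is $R=V\setminus\{r\}$, its leaves are the singletons of $R$, and every other set, called \emph{internal}, is the disjoint union of its two children. We call $x$ a \emph{cycle cut solution} if it has a hierarchy.
\end{defn}

The definition in \cite{JKW26} asks that every tight set with at least two vertices have a partition into two tight sets. Splitting $R$ recursively then produces a hierarchy, so our results apply to all such solutions.

For an internal set $S$ with children $A$ and $B$, let $L_S$ be the set of edges between $A$ and $B$. We call these the \emph{links} of $S$. Let $I_A=\delta(A)\cap\delta(S)$ be the set of edges that enter $A$ from outside its parent. Then
\[
\delta(S)=I_A\,\dot\cup\, I_B\qquad\text{and}\qquad \delta(A)=I_A\,\dot\cup\, L_S .
\]
Every edge lies either in $\delta(r)$ or in exactly one set $L_S$.

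\begin{claim}\label{claim:mass}
Let $A$ be a child of $S$. Then $x(L_S)=x(I_A)=1$. If $A$ has children $A_1$ and $A_2$, then
\[
x(L_S\cap\delta(A_2))=x(I_A\cap\delta(A_1)).
\]
\end{claim}
\begin{proof}
Let $B$ be the other child of $S$. We have $x(\delta(A))+x(\delta(B))=x(\delta(S))+2x(L_S)$, and all three sets are tight. Hence $x(L_S)=1$ and $x(I_A)=2-1=1$.

The set $I_{A_2}$ also has value $1$, and it is the disjoint union of $L_S\cap\delta(A_2)$ and $I_A\cap\delta(A_2)$. Therefore $x(L_S\cap\delta(A_2))=1-x(I_A\cap\delta(A_2))=x(I_A\cap\delta(A_1))$.
\end{proof}

To \emph{draw} an edge from a set $F$ means to pick $e\in F$ with probability $x_e/x(F)$, using fresh randomness. Our multigraphs consist of \emph{copies} of edges, and two copies of one edge are distinct objects. For a multigraph $K$, we write $K\cap F$ for the set of its copies of edges in $F$.

\subsection{The Algorithm on the Hierarchy}

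The basic random experiment is a \emph{trial}, described in Algorithm~\ref{alg:trial}. It builds a multigraph $K$ and gives each copy $g\in K$ a label $\varphi(g)\in\F_2^{2n}$. Each set $C\ne R$ of the hierarchy has two distinguished copies: $e_C$, which lies in $I_C$, and $\ell_C$, which is a link of the parent of $C$. These two copies end in different children of $C$ whenever $C$ is internal. Section~\ref{sec:analysis} shows that every step is well defined.

\begin{algorithm}[ht]
\caption{A Trial}\label{alg:trial}
\begin{enumerate}
\item For each child $C$ of $R$, draw $e_C$ from $I_C$ and add it to $K$. Give these two \emph{root copies} the same nonzero label.
\item Process the internal sets from the top down. For a set $S$ with children $A$ and $B$:
\begin{enumerate}
\item For each $C\in\{A,B\}$, add a new copy $\ell_C$ to $K$. If $C$ is a leaf, draw $\ell_C$ from $L_S$. Otherwise, let $C_1$ be the child of $C$ in which $e_C$ ends and let $C_2$ be the other child. Draw $\ell_C$ from $L_S\cap\delta(C_2)$, and set $e_{C_1}=e_C$ and $e_{C_2}=\ell_C$.
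\item Let $k_S=|K\cap\delta(S)|$ and $w_S=\max\{2,k_S-1\}$. Let $W_S$ be a subspace of dimension $w_S$ that contains the labels of $K\cap\delta(S)$.
\item Let $t_S$ be the sum of the labels of $K\cap I_A$. For $C\in\{A,B\}$, let $U_C$ be the span of the labels of $(K\cap I_C)\setminus\{e_C\}$. Choose
\[
\gamma\in W_S\setminus\bigl(U_A\cup(t_S+U_B)\bigr),
\]
and set $\varphi(\ell_A)=\gamma$ and $\varphi(\ell_B)=t_S+\gamma$.
\end{enumerate}
\item Pick a linear map $f:\F_2^{2n}\to\F_2$ uniformly at random. Call $g\in K$ \emph{active} if $f(\varphi(g))=1$.
\item For each internal set $S$ such that $f$ vanishes on $W_S$, declare the trial \emph{rejected at $S$} with probability $1/(8z_S)$. Here $z_S=\E{2^{-w_S}}$, a number that depends only on $x$ and the hierarchy.
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:main} assigns a trial $\omega_S$ to every internal set $S$. A child keeps the trial of its parent unless that trial has no active copy on the child's boundary. In that case the child may start over without affecting any parity.

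\begin{algorithm}[ht]
\caption{Sampling the 1-Tree}\label{alg:main}
\begin{enumerate}
\item Run independent trials until one is not rejected at $R$. Call it $\omega_R$.
\item Process the other internal sets from the top down. For a set $A$ with parent $S$:
\begin{enumerate}
\item If $\omega_S$ has an active copy in $\delta(A)$, set $\omega_A=\omega_S$.
\item Otherwise, run independent trials until one has no active copy in $\delta(A)$ and is not rejected at $A$. Call it $\omega_A$.
\end{enumerate}
\item For each internal set $S$, consider the active copies of $\omega_S$ in $L_S$. If there is one, add it to $T$. If there are two, add a uniformly random one to $T$ and the other to $J$. If there are none, draw an edge from $L_S$ and add it to both $T$ and $J$.
\item If the root copies of $\omega_R$ are active, add them to $T$. Otherwise, for each child $C$ of $R$, draw an edge from $I_C$ and add it to both $T$ and $J$.
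\end{enumerate}
\end{algorithm}

\section{Analyzing the Performance of the Algorithm}\label{sec:analysis}

We study a single trial first, and then show that Algorithm~\ref{alg:main} combines trials consistently.

\subsection{The Structure of a Trial}

\begin{claim}\label{claim:marginals}
Let $C$ be a child of $S$. Then $\P{e_C=e}=x_e$ for all $e\in I_C$, and $\P{\ell_C=e}=x_e$ for all $e\in L_S$. Moreover, $k_R=2$, and every internal set $S\ne R$ satisfies $k_S\ge3$ and $\E{k_S}\le4$.
\end{claim}
\begin{proof}
The statement about $e_C$ holds for the children of $R$ because $x(I_C)=1$. Suppose it holds for $C$. If $C$ is a leaf, the statement about $\ell_C$ follows from $x(L_S)=1$.

Otherwise, let $C'$ be either child of $C$. We draw $\ell_C$ from $L_S\cap\delta(C')$ exactly when $e_C$ ends in the other child. By Claim~\ref{claim:mass}, this has probability $x(L_S\cap\delta(C'))$. So we never draw from a set of value zero, and $\P{\ell_C=e}=x_e$.

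The copy $e_{C'}$ is whichever of $e_C$ and $\ell_C$ ends in $C'$. Since $I_{C'}$ is the disjoint union of $I_C\cap\delta(C')$ and $L_S\cap\delta(C')$, we get $\P{e_{C'}=e}=x_e$ for all $e\in I_{C'}$. This completes the induction.

It follows that $K$ has at most $2x_e$ copies of $e$ in expectation, so $\E{k_S}\le2x(\delta(S))=4$. If $S\ne R$, then $K\cap\delta(S)$ contains $e_S$ and the two link copies chosen at the parent of $S$, so $k_S\ge3$.
\end{proof}

All copies in $\delta(S)$ are created before $S$ is processed. The next lemma shows that the two new labels always fit in a space of dimension $w_S$.

\begin{lemma}\label{lem:labels}
Steps 2(b) and 2(c) of Algorithm~\ref{alg:trial} can always be carried out. The labels have the following properties.
\begin{enumerate}
\item For every set $S$ of the hierarchy, the labels of $K\cap\delta(S)$ sum to zero.
\item For every set $C\ne R$ of the hierarchy, $\varphi(e_C)\notin U_C$.
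\item If $S$ has children $A$ and $B$, then $\varphi(\ell_A)$ and $\varphi(\ell_B)$ are linearly independent, and all labels of $K\cap(\delta(S)\cup L_S)$ lie in $W_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction from the top. When we process $S$, we assume Property 1 for $S$ and Property 2 for its children $A$ and $B$. Both hold for $S=R$, where $U_A=U_B=\{0\}$.

By Property 1, the $k_S$ labels of $K\cap\delta(S)$ span a space of dimension at most $k_S-1$. Since $k_S\le|K|=2n-2$, the subspace $W_S$ exists. Property 1 also shows that $t_S$ is the sum of the labels of $K\cap I_B$. Hence, for both $C\in\{A,B\}$, we have $t_S\in\varphi(e_C)+U_C$, and so $t_S\notin U_C$. In particular $t_S\ne0$.

Let $j_C=|K\cap I_C|\ge1$, so that $j_A+j_B=k_S$. The number of forbidden values of $\gamma$ is at most
\[
|U_A|+|U_B|\le2^{j_A-1}+2^{j_B-1}\le2^{k_S-2}+1\le\tfrac34\cdot2^{w_S}.
\]
The middle step uses $(2^{j_A-1}-1)(2^{j_B-1}-1)\ge0$. The last step reads $2\le3$ when $k_S=2$, and follows from $1\le2^{k_S-3}$ when $k_S\ge3$. Thus $\gamma$ exists.

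The choice of $\gamma$ gives
\begin{equation}\label{eq:choice}
\varphi(\ell_A)\notin U_A,\qquad\varphi(\ell_B)\notin U_B,\qquad\varphi(\ell_A)+\varphi(\ell_B)=t_S .
\end{equation}
The two new labels are therefore nonzero and distinct, and both lie in $W_S$. This proves Property 3. The labels of $K\cap\delta(A)$ sum to $t_S+t_S=0$, and the same holds for $B$. This proves Property 1 for the children.

It remains to prove Property 2 for the children of $A$, when $A$ is internal. The argument for $B$ is the same, because \eqref{eq:choice} is symmetric. Work modulo $U_A$, and let $u$ and $v$ be the classes of $\varphi(e_A)$ and $\varphi(\ell_A)$. Both are nonzero. Since $t_S$ has class $u$, the label $\varphi(\ell_B)$ has class $u+v$. Every other label of $K\cap\delta(A)$ has class $0$.

Let $A'$ be a child of $A$. The set $K\cap I_{A'}$ is contained in $K\cap\delta(A)$, and it contains exactly one of $e_A$ and $\ell_A$, namely $e_{A'}$. So every vector in $U_{A'}$ has class $0$ or $u+v$, while $\varphi(e_{A'})$ has class $u$ or $v$. Neither $u$ nor $v$ lies in $\{0,u+v\}$, and hence $\varphi(e_{A'})\notin U_{A'}$.
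\end{proof}

By Property 1, the active copies of a trial have even degree at every vertex. Let $D_S$ be the event that the trial is rejected at $S$.

\begin{lemma}\label{lem:reject}
For every internal set $S$, we have $z_S\ge\frac18$ and $\P{D_S}=\frac18$. If $D_S$ occurs, then no copy in $\delta(S)\cup L_S$ is active.
\end{lemma}
\begin{proof}
We have $z_R=\frac14$. For $S\ne R$, Claim~\ref{claim:marginals} gives $w_S=k_S-1$. By Jensen's inequality,
\[
z_S=\E{2^{1-k_S}}\ge2^{1-\E{k_S}}\ge\tfrac18 .
\]
So $1/(8z_S)$ is a probability. Given everything chosen before Step 3, the map $f$ vanishes on $W_S$ with probability $2^{-w_S}$. Thus $\P{D_S}=z_S\cdot\frac1{8z_S}=\frac18$. The last statement follows from Property 3 of Lemma~\ref{lem:labels}.
\end{proof}

\subsection{Combining the Trials}

We cannot simply condition one trial on avoiding all the events $D_S$, because we would lose control of the marginals. Algorithm~\ref{alg:main} instead lets each set see only its own conditioning. This works because the events $D_S$ all have the same probability, and each of them is invisible on the nearby cuts.

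\begin{lemma}\label{lem:glue}
For every internal set $S$, the trial $\omega_S$ is distributed as a single trial conditioned on $D_S$ not occurring.
\end{lemma}
\begin{proof}
This is clear for $R$. Let $A$ be an internal child of $S$, and assume the lemma for $S$. Write $\nu$ for the law of a single trial, and let $X$ be the set of trials with an active copy in $\delta(A)$. Since $\delta(A)\subseteq\delta(S)\cup L_S$, Lemma~\ref{lem:reject} shows that $X$ is disjoint from both $D_S$ and $D_A$.

For $\omega\in X$, we have $\omega_A=\omega$ if and only if $\omega_S=\omega$. This has probability $\frac87\nu(\omega)$.

Let $X'$ be the set of trials in neither $X$ nor $D_A$, so that $\nu(X')=\frac78-\nu(X)$. Step 2(b) of Algorithm~\ref{alg:main} is reached with probability
\[
1-\tfrac87\nu(X)=\tfrac87\nu(X'),
\]
and it then returns $\omega\in X'$ with probability $\nu(\omega)/\nu(X')$. So every $\omega\notin D_A$ is chosen with probability $\frac87\nu(\omega)$, as required.
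\end{proof}

\begin{lemma}\label{lem:tour}
The set $T$ is a 1-tree, and $T\uplus J$ is a tour.
\end{lemma}
\begin{proof}
The set $T$ contains exactly one link of each internal set. By induction from the leaves, these links form a spanning tree on $R$. Adding the two edges at $r$ gives a 1-tree.

Let $Z$ consist of the active root copies of $\omega_R$ and, for each internal $S$, the active copies of $\omega_S$ in $L_S$. The multigraph $T\uplus J$ is $Z$ together with some doubled edges, so it suffices to show that $Z$ has even degrees.

We claim that on $\delta(S)\cup L_S$, the multiset $Z$ coincides with the active copies of $\omega_S$. This holds for $S=R$. It passes from $S$ to an internal child $A$ because $\omega_A$ and $\omega_S$ have the same active copies in $\delta(A)$: either the two trials are equal, or neither has any.

Each vertex $v\ne r$ is a child of some $S$, and then $\delta(v)\subseteq\delta(S)\cup L_S$. So its degree in $Z$ equals its active degree in $\omega_S$, which is even. The degree of $r$ is $0$ or $2$.
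\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ have children $A$ and $B$, and let $e\in L_S$. In a single trial, the labels of $\ell_A$ and $\ell_B$ are linearly independent. Given $K$ and $\varphi$, each of the four subsets of $\{\ell_A,\ell_B\}$ is therefore the set of active ones with probability $\frac14$.

Fix a nonempty subset $Q\subseteq\{\ell_A,\ell_B\}$ and a set $C\in\{A,B\}$. By Claim~\ref{claim:marginals}, the event that $Q$ is the active subset and $\ell_C=e$ has probability $\frac14x_e$. This event is disjoint from $D_S$, so by Lemma~\ref{lem:glue} it has probability $\frac27x_e$ in $\omega_S$. In particular, each nonempty $Q$ has probability $\frac27$ in $\omega_S$, and the empty subset has probability $\frac17$.

We add up the cases of one, two, and no active copies:
\[
\P{e\in T}=\tfrac47x_e+\tfrac27x_e+\tfrac17x_e=x_e,
\qquad
\E{\text{copies of $e$ in $J$}}=0+\tfrac27x_e+\tfrac17x_e=\tfrac37x_e .
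\]

Now let $e\in I_C$ for a child $C$ of $R$. In a single trial, the root copies are active and $e_C=e$ with probability $\frac12x_e$. In $\omega_R$ this probability is $\frac47x_e$, and the root copies are inactive with probability $\frac37$. Hence $e$ is in $T$ with probability $\frac47x_e+\frac37x_e=x_e$, and in $J$ with probability $\frac37x_e$.

By Lemma~\ref{lem:tour}, $J$ and $T$ have the same odd-degree vertices. So $J$ contains edge-disjoint paths that pair up these vertices, and the triangle inequality gives $c(M)\le c(J)$. Thus $\E{c(T)+c(M)}\le\frac{10}{7}c(x)$. The running time is established in Appendix~\ref{sec:appendix}.
\end{proof}

\section{Reaching Four-Thirds}\label{sec:fourthirds}

If all labels lie in $\F_2^2$, we can use a random \emph{nonzero} functional, and no rejection is needed. There is then too little room to maintain Property 2 of Lemma~\ref{lem:labels}. In this section we maintain only $t_S\ne0$, and we let the choice of links depend on the labels.

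Let $A$ be a child of $S$. If $A$ is internal, its \emph{light child} $A^\circ$ is the child with $x(L_S\cap\delta(A^\circ))\le\frac12$, with ties broken arbitrarily. If $A$ is a leaf, let $A^\circ=\emptyset$.

\begin{defn}[Uncoupled Hierarchy]\label{def:uncoupled}
For an internal set $S$ with children $A$ and $B$, let $a=x(L_S\cap\delta(A^\circ))$ and $b=x(L_S\cap\delta(B^\circ))$. We call $S$ \emph{uncoupled} if $\max\{a,b\}=\frac12$, or if no edge of positive value joins $A^\circ$ to $B^\circ$. A hierarchy is \emph{uncoupled} if all of its internal sets are.
\end{defn}

If $x$ is half-integral, then $a,b\in\{0,\frac12\}$, so $S$ is uncoupled. A set with a leaf as a child is always uncoupled.

\begin{lemma}\label{lem:fourflow}
Suppose the hierarchy is uncoupled. Then there is a random multigraph $K$ with labels in $\F_2^2$ that has the following properties.
\begin{enumerate}
\item $K$ has two copies in $\delta(r)$ and two copies in each $L_S$. The expected number of copies of $e$ is $x_e$ if $e\in\delta(r)$, and $2x_e$ otherwise.
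\item For every internal set $S$ with children $A$ and $B$, the label sums of $K\cap I_A$, of $K\cap I_B$, and of $K\cap L_S$ all equal the same nonzero vector $t_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the root copies as in Algorithm~\ref{alg:trial}, with a common nonzero label. Now consider an internal set $S$ with children $A$ and $B$. Assume that the copies chosen so far have the stated expectations, and that $K\cap I_A$ and $K\cap I_B$ both have label sum $t_S\ne0$.

Call $A$ \emph{starved} if it is internal and the labels of $K\cap I_A\cap\delta(A^\circ)$ sum to zero. Since $t_S\ne0$, this forces some copy in $I_A$ to end in the other child of $A$. By Claim~\ref{claim:mass}, the edges of $I_A$ ending there have total value $a$. So $A$ is starved with probability at most $2a\le1$.

Using extra randomness, enlarge this event to an event $F_A$ of probability exactly $2a$. Define $F_B$, of probability $2b$, in the same way. Let $\pi=\P{F_A\cap F_B}$.

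A link of $S$ has \emph{type} $ij$, where $i$ indicates whether it ends in $A^\circ$ and $j$ indicates whether it ends in $B^\circ$. Let $m_{ij}$ be the total value of type $ij$, so that $a=m_{10}+m_{11}$ and $b=m_{01}+m_{11}$. Since $S$ is uncoupled, we have
\begin{equation}\label{eq:overlap}
\pi\ge2m_{11}.
\end{equation}
Indeed, either $m_{11}=0$, or one of the two events is certain and $\pi=2\min\{a,b\}$.

We choose the types of two copies $g$ and $g'$ by the following table. Inequality \eqref{eq:overlap} lets us divide $F_A\cap F_B$ into two parts of the stated probabilities.
\begin{center}
\begin{tabular}{l|c|c}
Event & Probability & Types of $g,g'$\\ \hline
neither $F_A$ nor $F_B$ & $1-2a-2b+\pi$ & $00,\ 00$\\
$F_A$ only & $2a-\pi$ & $10,\ 00$\\
$F_B$ only & $2b-\pi$ & $01,\ 00$\\
first part of $F_A\cap F_B$ & $2m_{11}$ & $11,\ 00$\\
second part of $F_A\cap F_B$ & $\pi-2m_{11}$ & $10,\ 01$
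\end{tabular}
\end{center}
The expected number of copies of type $11$ is $2m_{11}$. For type $10$ it is $(2a-\pi)+(\pi-2m_{11})=2m_{10}$, and likewise it is $2m_{01}$ for type $01$. There are two copies in all, so for type $00$ it is $2m_{00}$. Drawing each copy from the links of its type now gives Property 1.

Give $g$ the label $\gamma$ and $g'$ the label $t_S+\gamma$, where $\gamma$ is still to be chosen. Then the labels of $K\cap\delta(A)$ sum to zero. So if $A$ is internal, the sets $K\cap I_{A'}$ for its two children $A'$ have a common label sum $t_A$, which we may compute at $A^\circ$. There are two cases.
\begin{itemize}
\item If $F_A$ does not occur, neither new copy ends in $A^\circ$. Since $A$ is not starved, $t_A\ne0$ for every $\gamma$.
\item If $F_A$ occurs, exactly one new copy ends in $A^\circ$. Then $t_A$ is $\gamma$ plus a fixed vector, so $t_A=0$ for exactly one value of $\gamma$.
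\end{itemize}
In the same way, $B$ rules out at most one value. Since $\F_2^2$ has four elements, we can choose $\gamma$ so that the induction continues at both children.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourthirds}]
Sample $K$ from Lemma~\ref{lem:fourflow}. Pick one of the three nonzero linear maps $f:\F_2^2\to\F_2$ uniformly at random, and take every copy whose label has image $1$. By Property 2, the result has even degrees. A copy with a nonzero label is taken with probability $\frac23$.

Consider the two copies in $L_S$. If both labels are nonzero, they are distinct because their sum is $t_S\ne0$. Hence at least one of the two copies is taken. Otherwise the labels are $t_S$ and $0$. In this case, whenever the first copy is not taken, which has probability $\frac13$, we add the second copy twice. In both cases, each of the two copies is used $\frac23$ times in expectation, so each link $e$ is used $\frac23\cdot2x_e$ times.

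If the root copies are not taken, we add each of them twice. Each is then used $\frac23+2\cdot\frac13=\frac43$ times in expectation, so each edge $e\in\delta(r)$ is used $\frac43x_e$ times.

The final multigraph has even degrees, a link of every internal set, and an edge at $r$. It is therefore a tour.
\end{proof}

\section{Conclusion}

We showed that a suitable distribution of 1-trees, followed by a cheapest matching, rounds every cycle cut solution within $\frac{10}{7}$, and that the integrality gap is at most $\frac43$ when the hierarchy is uncoupled. This falls short of the four-thirds conjecture in two ways.

First, we do not obtain $\frac43$ for all cycle cut solutions. The proof of Theorem~\ref{thm:fourthirds} uses its hypothesis only in \eqref{eq:overlap}. The difficulty is that a link between two light children may be needed by its two sides in different outcomes. It would suffice to choose the edges and labels so that, at every set $S$, the probability that some child is starved is at most $2(a+b-m_{11})$. We do not know how to guarantee this.

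Second, our results say nothing about degree cuts. The rejection step uses only that neighboring sets share a cut and that the even subgraph often vanishes near that cut. It would be interesting to know whether this idea can be applied to sets with many children.

\appendix
\section{Running Time of the Algorithm}\label{sec:appendix}

We assume that $x$ is rational, and we verify four points.

\paragraph{Finding a hierarchy.}
The tight sets are the sides of the minimum cuts of the graph weighted by $x$. A connected weighted graph has at most $\binom n2$ minimum cuts \cite{DKL76}, and they can be listed in polynomial time \cite{NNI97}. Go through the tight sets in order of size. Mark a set if it is a singleton or the disjoint union of two marked sets. A hierarchy with root $r$ exists exactly when $V\setminus\{r\}$ is marked, and the recorded unions give one.

\paragraph{Computing $z_S$.}
It suffices to compute the distribution of $k_S$, which does not depend on the labels. Let $R=S_0\supset S_1\supset\dots\supset S_h=S$ be the path to $S$ in the hierarchy. Define the \emph{state} at $S_i$ to be the triple $(e_A,e_B,q)$. Here $A$ and $B$ are the children of $S_i$, and $q$ counts the copies in $\delta(S)$ among the root copies and the link copies of $S_0,\dots,S_{i-1}$.

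The joint distribution of $\ell_A$ and $\ell_B$ given the past depends only on $e_A$ and $e_B$. The state at $S_i$ and these two edges determine the state at $S_{i+1}$. So the states form a Markov chain with $O(n|E|^2)$ states and fewer than $n$ steps, and $q=k_S$ at the end. Its transition probabilities are rationals of polynomial size. Dynamic programming therefore computes $z_S$ exactly in polynomial time.

\paragraph{Running one trial.}
The spaces $W_S$, $U_A$, and $U_B$ are found by Gaussian elimination. By the count in Lemma~\ref{lem:labels}, a uniformly random element of $W_S$ is a valid choice of $\gamma$ with probability at least $\frac14$. So a trial takes expected polynomial time.

\paragraph{The number of trials.}
Step 1 of Algorithm~\ref{alg:main} runs $\frac87$ trials in expectation. In the notation of Lemma~\ref{lem:glue}, Step 2(b) is reached at $A$ with probability $\frac87\nu(X')$. If this is positive, the step then runs $1/\nu(X')$ trials in expectation. So each internal set contributes at most $\frac87$ trials in expectation, and the expected total is less than $\frac87n$.

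\end{document}
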